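# Working modes and efficiency of the Dicke-Hubbard quantum Otto engine beyond mean-field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mean-field numerics have attributed the performance of the Dicke-Hubbard Otto engine to its hot and cold steady states being in the same phase. We solve the cycle on the full lattice, with proofs, in two regimes: many atoms per cavity at any noncritical coupling, and strong coupling at any atom number. For many atoms, an engine in the normal phase exceeds the uncoupled efficiency at all temperatures. An engine in the superradiant phase obeys a sharp upper bound and turns into an accelerator at high temperature. At low temperature, increasing the coupling produces exactly five windows: engine, refrigerator, engine, accelerator, engine. For every finite atom number, we prove superradiant long-range order at positive temperature in two dimensions. We then show that equal phases and different phases each support both an engine and an accelerator. Coincidence of phases is therefore neither necessary nor sufficient for an engine.

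## I. Introduction

Quantum thermodynamics asks how the spectrum and correlations of a working substance limit the conversion of heat into work [1]. The quantum Otto cycle is a convenient test, because it exchanges heat and work in separate strokes [2,3]. If all level spacings scale with one frequency, its efficiency is $\eta_O=1-\omega_c/\omega_h$. Interactions can move the efficiency in either direction.

Such effects have been studied for coupled spins [4], coupled oscillators [5], media near a phase transition [6–8], and small Bose-Hubbard chains [9]. For a single Dicke cavity, Xu, Jin, Neto and de Almeida [10] found numerically that $\eta>\eta_O$ only below the critical coupling, and that $\eta$ returns to $\eta_O$ at very strong coupling. They supported these findings with Holstein-Primakoff approximations.

Xu and Cheng [11] extended the cycle to the Dicke-Hubbard (DH) lattice, using single-site mean-field theory and numerical diagonalization. They found four working modes and reached two main conclusions. The first is a "synergistic mechanism": the engine arises, and performs best, when both steady states are in the same phase, particularly the normal one. The second is that strong coupling generally produces an accelerator, although they also saw efficient operation at some strong couplings. We know of no treatment of this engine beyond mean-field theory. For the equilibrium problem, polariton modes [12,13] and an effective Ising description [14,15] are known as approximations, and the one-atom lattice has been simulated [16].

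Do these conclusions hold on the actual lattice, and what decides the working mode? We obtain the following answers.

1. The advantage of the normal phase is a theorem for many atoms, at all temperatures. It has no counterpart in the superradiant phase (Theorem 2).
2. For many atoms at low temperature, the modes can be classified completely. Engines with different hot and cold phases come arbitrarily close to the Carnot efficiency (Theorem 3).
3. For every atom number, the accelerator disappears at sufficiently strong coupling, and the engine returns with $\eta>\eta_O$ (Theorem 4).
4. For every atom number, the synergistic mechanism fails as a general rule (Theorem 5).

Section II introduces the model and proves three lemmas on its steady states. Section III defines the cycle and takes its thermodynamic limit. Section IV contains the results, and Sec. V summarizes them.

## II. Model and Method

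### A. The Dicke-Hubbard lattice

We place $V$ cavities on an $L\times L$ torus of the honeycomb lattice (coordination number $z=3$, as in Ref. [11]) or the square lattice ($z=4$). Each cavity holds $N$ two-level atoms in the symmetric sector, described by a spin $j=N/2$. At resonance, with $\hbar=k_B=1$,

$$H=\sum_{i,k}\mathsf h_{ik}a_i^\dagger a_k+\omega\sum_iJ_z^i+g\sum_i(a_i+a_i^\dagger)J_x^i,\qquad \mathsf h=\omega-J\Gamma,\quad g=\frac{2\lambda}{\sqrt N}. \tag{1}$$

Here $\Gamma$ is the adjacency matrix and $J>0$ is the hopping strength. Stability requires $\epsilon\equiv\omega-zJ>0$. The eigenvalues $\gamma$ of $\Gamma$ have a limiting distribution $\rho(d\gamma)$ with mean $0$, second moment $z$ and upper edge $z$. We write $\epsilon_\gamma=\omega-J\gamma$. The inverse

$$\mathsf h^{-1}=\sum_{\ell\ge0}J^\ell\Gamma^\ell/\omega^{\ell+1} \tag{2}$$

has nonnegative entries and row sums $1/\epsilon$.

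The operators $A_i=a_i+g\sum_k\mathsf h^{-1}_{ik}J_x^k$ are bosonic and commute with every $J_x^k$. Completing the square gives

$$H=H_{\rm ph}+H_{\rm cl}+\omega\sum_iJ_z^i,\qquad H_{\rm ph}=\sum_{i,k}\mathsf h_{ik}A_i^\dagger A_k, \tag{3}$$

$$H_{\rm cl}=-\frac{g^2}{\epsilon}\sum_i(J_x^i)^2+g^2\sum_{i<k}\mathsf h^{-1}_{ik}(J_x^i-J_x^k)^2. \tag{4}$$

The rates of the dressed master equation [17] obey detailed balance. When all local baths have temperature $T=1/\beta$, the Gibbs state of the full lattice is therefore stationary, and we take it as the steady state.

To fix the zero of energy, choose a product spin state $\chi$. Projecting $H$ onto $\chi$ leaves displaced free photons, with ground energy $E_\chi$. Define

$$\phi_V(\beta)=V^{-1}\ln{\rm Tr}\,e^{-\beta(H-E_\chi)}. \tag{5}$$

There are $q^V$ photon states with all occupations below $q$. By the min-max principle, the levels $E_1\le E_2\le\dots$ of $H$ thus satisfy

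$$-\phi_V(1)\le (E_n-E_\chi)/V\le(\omega+zJ)\,n^{1/V}. \tag{6}$$

### B. Many atoms per cavity

Put $\mu=\min\{1,\omega\epsilon/4\lambda^2\}$, $\nu=\sqrt{1-\mu^2}$ and $\Omega=\omega/\mu$. For $N\to\infty$, the normal phase is $4\lambda^2<\omega\epsilon$ and the superradiant phase is $4\lambda^2>\omega\epsilon$. In both, the two-mode Hamiltonian

$$\epsilon_\gamma c^\dagger c+\Omega b^\dagger b+\lambda\mu(c+c^\dagger)(b+b^\dagger) \tag{7}$$

is a positive definite quadratic form whenever $\epsilon_\gamma\ge\epsilon$. Its frequencies $d_-<d_+$ solve

$$(\epsilon_\gamma^2-d^2)(\Omega^2-d^2)=4\lambda^2\mu^2\epsilon_\gamma\Omega. \tag{8}$$

These are the usual polaritons [12,13]. We need to know that they give the free energy to order one per site, uniformly in $V$, although the total energy per site is of order $N$. We use a block decomposition, as in rigorous spin-wave theory [18].

**Lemma 1.** *Fix $\omega$, $J$ and $\lambda>0$ with $4\lambda^2\ne\omega\epsilon$. For the state $\chi$ specified below, as $N,V\to\infty$ in any manner,*

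$$\phi_V(\beta)\to-\beta e_0-\int\rho(d\gamma)\sum_\pm\ln(1-e^{-\beta d_\pm}), \tag{9}$$

*where $e_0$ does not depend on $\beta$.*

*Proof. Step 1: one block.* The matrix $\mathsf h$ equals $\epsilon$ plus $J$ times the graph Laplacian. For a connected block $B$, define $\mathsf h_B$ and $H_B$ using the Laplacian of $B$. Equations (3) and (4) remain valid. Introduce two frames, labelled $\pm$, which coincide in the normal phase:

$$n_i=j\mp\nu J_x^i+\mu J_z^i,\qquad S_i=\mu J_x^i\pm\nu J_z^i,\qquad c_i=a_i\pm gj\nu/\epsilon .$$

With $e_N=g^2j^2\nu^2/\epsilon-\Omega j$, substitution gives

$$\tilde H_B\equiv H_B-|B|e_N=c^\dagger\mathsf h_Bc+\Omega\sum_in_i+g\sum_i(c_i+c_i^\dagger)(\mu S_i\mp\nu n_i). \tag{10}$$

Let $\chi$ have all $n_i=0$ in the $+$ frame, so that $E_\chi=Ve_N$. In the Holstein-Primakoff representation, $n=b^\dagger b$ and $2S=\sqrt N\,(b^\dagger\sqrt{1-n/N}+{\rm h.c.})$. On vectors with finitely many quanta, $\tilde H_B$ converges to a quadratic Hamiltonian $H_B^\infty$. This is a sum of copies of (7), one for each eigenvalue of $\mathsf h_B$.

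*Step 2: low-energy states have few quanta.* Put $D=J_z+j\mu$. The Casimir identity gives

$$\omega J_z-\frac{g^2}{\epsilon}J_x^2=e_N-\frac{2\lambda^2}{\epsilon}+\frac{g^2}{\epsilon}(J_y^2+D^2)+\Big(\omega-\frac{4\lambda^2\mu}{\epsilon}\Big)D. \tag{11}$$

The last term vanishes in the superradiant phase and is a positive multiple of $n$ in the normal phase. By (3), (4) and (11), $\tilde H_B+2\lambda^2|B|/\epsilon$ is a sum of nonnegative terms.

Let $\psi$ be a unit vector with $\langle\tilde H_B\rangle\le E$, where $E\ge1$. With constants $C$ independent of $N$ and $E$, we get for $i,k\in B$

$$\|A_i\psi\|^2\le CE,\qquad \|J_y^i\psi\|^2+\|D_i\psi\|^2+\|(J_x^i-J_x^k)\psi\|^2\le CNE. \tag{12}$$

Let $\mathcal N^\pm=\sum_i(c_i^\dagger c_i+n_i)$ count the quanta in each frame. We use the identities

$$2jn_i+j=(J_x^i\mp j\nu)^2+(J_y^i)^2+D_i^2,\qquad c_i=A_i-g\sum_k(\mathsf h_B^{-1})_{ik}(J_x^k\mp j\nu). \tag{13}$$

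In the normal phase, (11) bounds $\langle n_i\rangle$ directly, and (13) then gives $\langle\mathcal N\rangle\le CE$.

In the superradiant phase, $J_x^2-j^2\nu^2=j-J_y^2-D^2+2j\mu D$. Since $\|J_y\|=j$ and $\|D\|\le2j$, Eq. (12) implies

$$\|(|J_x^i|-j\nu)\psi\|^2\le CNE.$$

Let $f(x)$ be $0$ for $x\le0$, $1$ for $x\ge\nu/2$, and linear in between. Set $\psi^\pm=\prod_if(\pm J_x^i/j)\,\psi$. These two vectors are orthogonal, and Chebyshev's inequality gives $\|\psi-\psi^+-\psi^-\|^2\le CE/N$.

The cutoffs commute with $A_i$. Their commutators with $J_y^i$ and $D_i$ have norm at most $C$, because these operators change $J_x^i$ by at most one. Hence (13) gives

$$\langle\psi^\pm|\mathcal N^\pm|\psi^\pm\rangle\le CE. \tag{14}$$

*Step 3: the block partition function.* We treat the superradiant phase. The normal phase is the same with one frame and no cutoff.

For a large enough constant $C'$ and $E\le N/C'$, projecting $\psi^\pm$ onto $\mathcal N^\pm\le C'E$ is injective on the spectral subspace below $E$. So $\tilde H_B$ has at most $CE^{2|B|}$ levels below $E$. For $E>N/C'$, the same bound follows from $\tilde H_B\ge\epsilon\sum_iA_i^\dagger A_i-C$ and the spin dimension $(N+1)^{|B|}$.

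Next take finitely many orthonormal eigenvectors whose energies stay bounded as $N\to\infty$. By (14), along a subsequence the pairs $(\psi^+,\psi^-)$ converge in norm to orthonormal vectors in two copies of Fock space. Test the eigenvalue equations against vectors with finitely many quanta in one frame. Such vectors form a core for $H_B^\infty$, and the cutoff of the other frame annihilates them in the limit. The limits are therefore eigenvectors of $H_B^\infty\oplus H_B^\infty$.

Each level of $\tilde H_B$ is thus asymptotically at least the corresponding level of this direct sum. The counting bound allows summation over levels, so

$$\limsup_{N\to\infty}{\rm Tr}\,e^{-\beta\tilde H_B}\le2\,{\rm Tr}\,e^{-\beta H_B^\infty}. \tag{15}$$

*Step 4: joining the blocks.* Given $\zeta>0$, cut the torus into connected blocks of bounded size by deleting at most $\zeta V$ bonds. There are at most $\zeta V+1$ blocks, of finitely many shapes. A deleted bond carries the energy $J(a_i-a_k)^\dagger(a_i-a_k)\ge0$. So $H\ge\sum_BH_B$, and (15) bounds $\phi_V$ from above by the harmonic block value plus $O(\zeta)$.

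For the lower bound, approximate the Gibbs state of each $H_B^\infty$ by a finite-rank state with finitely many quanta. Use the product of these states, all in the $+$ frame, in the Gibbs variational principle. The occupations $\langle c_i^\dagger c_i\rangle$ are bounded independently of $B$, because (7) is uniformly positive for $\epsilon\le\epsilon_\gamma\le\epsilon+2zJ$. Since $a_i-a_k=c_i-c_k$, the deleted bonds cost $O(\zeta V)$.

Finally, the deletion changes $\mathsf h$ by a matrix of rank at most $\zeta V$, and so changes the harmonic free energy by $O(\zeta V)$. Let $N,V\to\infty$, remove the finite-rank approximation, and let $\zeta\to0$. ∎

### C. Strong coupling

We now fix $N$ and let $\chi$ have all $J_x^i=j$, so that $E_\chi=\min H_{\rm cl}$. Define the Ising pressure

$$\phi_I(x)=\lim_{V\to\infty}\frac1V\ln\sum_{\sigma_i=\pm1}\exp\Big[x\sum_{\langle ik\rangle}(\sigma_i\sigma_k-1)\Big].$$

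On both lattices it is continuously differentiable, and the entropy $s_I=\phi_I-x\phi_I'$ decreases strictly from $\ln2$ to $0$ [19].

**Lemma 2.** *For all parameters, with $\xi=N^{3/2}\omega^2/4\lambda$,*

$$\pm\,\omega\sum_iJ_z^i\le\frac{\xi}{\epsilon}H_{\rm ph}+\frac32\xi V. \tag{16}$$

*At fixed $N$, as $\lambda,V\to\infty$ in any manner, the following limits hold.*

*(a) If $J$ is fixed, then $\phi_V\to-\int\rho(d\gamma)\ln(1-e^{-\beta\epsilon_\gamma})$.*

*(b) If $J=\kappa/(2N\lambda^2)$ with fixed $\kappa>0$, then $\phi_V\to-\ln(1-e^{-\beta\omega})+\phi_I(\beta K)$, where $K=\kappa/\omega^2$.*

*Proof.* With $X_i=A_i+A_i^\dagger$, we have $[X_i,J_y^i]=2ig\,\mathsf h^{-1}_{ii}J_z^i$. Also $\mathsf h^{-1}_{ii}\ge1/\omega$. Every unit vector $\psi$ therefore satisfies

$$\omega|\langle J_z^i\rangle|\le\frac{j\omega^2}{g}\|X_i\psi\|\le\xi\sqrt{4\langle A_i^\dagger A_i\rangle+2}\le\xi\Big(\langle A_i^\dagger A_i\rangle+\frac32\Big).$$

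Summing over $i$ gives (16). Since $\xi\to0$, the min-max principle lets us replace $H$ by $H_{\rm ph}+H_{\rm cl}$ in the limit. These two terms commute. If $m_i$ are the eigenvalues of $J_x^i$, then

$$H_{\rm cl}-E_\chi=\frac{g^2}{\epsilon}\sum_i(j^2-m_i^2)+g^2\sum_{i<k}\mathsf h^{-1}_{ik}(m_i-m_k)^2 .$$

(a) On a bond, $\mathsf h^{-1}_{ik}\ge J/\omega^2$. Keeping only a spanning tree shows that the spin partition function lies between $1$ and $(N+1)(1+Ne^{-\beta g^2J/\omega^2})^{V-1}$. Its logarithm per site tends to zero.

(b) The terms with $\ell\ge2$ in (2) contribute $O(\lambda^2J^2)V=o(V)$ to the pair energy. The term $\ell=1$ gives $K(1-\sigma_i\sigma_k)$ per bond when $m_i=j\sigma_i$. A site with $|m_i|<j$ costs at least $g^2/\epsilon\to\infty$, while rounding $m_i$ to $\pm j$ changes its bond energies by $O(1)$. Such sites thus change the partition function by a factor $e^{o(V)}$. ∎

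### D. Order in the steady state

At finite $N$, we call a steady state *superradiant* if $\langle J_x^uJ_x^v\rangle$ has a positive lower bound independent of $u$, $v$ and $V$. We call it *normal* if $\sum_v|\langle J_x^uJ_x^v\rangle|$ is bounded in $V$. Convergence of the free energy does not establish either property. We prove them by adapting the arguments of Peierls and of Fortuin and Kasteleyn [20] to spin paths.

**Lemma 3.** *(a) For all $N$, $\lambda$ and $J$, the steady state is normal if $T>4N\lambda^2zJ/(\omega\epsilon)$.*

*(b) There is a constant $x_0$, depending only on the lattice, with the following property. If $J=\kappa/(2N\lambda^2)$ and $K/T>x_0$, the steady state is superradiant for all sufficiently large $\lambda$.*

*Proof.* In the $J_x$ basis, with suitable phases, $-J_z$ has zero diagonal and nonnegative entries symmetric under $m\to-m$. Expand the partition function in $\omega J_z$ and trace out the photons. This gives a positive measure on periodic paths $m_i(\tau)$. It is a product of symmetric one-site measures, multiplied by

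$$\exp\Big[\frac{g^2}{2}\sum_{i,k}\int_0^\beta\!\!\int_0^\beta G_{ik}(|\tau-\tau'|)\,m_i(\tau)m_k(\tau')\,d\tau\,d\tau'\Big],\qquad G(\tau)=\frac{e^{-\tau\mathsf h}+e^{-(\beta-\tau)\mathsf h}}{1-e^{-\beta\mathsf h}} .$$

The correlation $\langle J_x^uJ_x^v\rangle$ is the mean of $m_u(0)m_v(0)$.

The kernel $G$ is entrywise at least its nonnegative value at $J=0$, and $\int_0^\beta G\,d\tau=2\mathsf h^{-1}$. Let $I_{ik}$ be the part of the exponent that couples sites $i\ne k$. It changes sign when either path is reversed, and

$$|I_{ik}|\le w_{ik}=2\beta N\lambda^2\mathsf h^{-1}_{ik},\qquad\sum_{k\ne i}w_{ik}\le\bar w=\frac{2\beta N\lambda^2zJ}{\omega\epsilon}. \tag{17}$$

(a) Write $e^{I_{ik}}=e^{-w_{ik}}(1+f_{ik})$ with $f_{ik}\ge0$, and expand the product over pairs. Call a pair open if it contributes $f_{ik}$. Given the paths, pairs are open independently, each with probability at most $2w_{ik}$.

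Given the open pairs, reversing all paths in one connected cluster preserves the weight. So $|\langle J_x^uJ_x^v\rangle|$ is at most $j^2$ times the probability that $u$ and $v$ are connected. Summing over self-avoiding walks gives $\sum_v|\langle J_x^uJ_x^v\rangle|\le j^2/(1-2\bar w)$ when $2\bar w<1$.

(b) Below, $o(1)$ refers to $\lambda\to\infty$, uniformly in $V$. Call a path *good* if it is constantly $j$ or constantly $-j$, and *bad* otherwise.

For an isolated cavity, the good paths contribute $2e^{\beta g^2j^2/\omega}/(1-e^{-\beta\omega})$ to the partition function. By (16) with $V=1$ and $J=0$, this is a fraction $1-o(1)$ of the total. On the lattice, the terms of the exponent that involve site $i$ differ from the isolated-cavity term by at most $\bar w=z\beta K+o(1)$. Hence, conditioned on all other paths, path $i$ is bad with probability at most some $p=o(1)$.

Let $\sigma_i$ be the sign of $m_i(0)$, decided by a fair coin if $m_i(0)=0$. If $\sigma_u\ne\sigma_v$, there is a set $U$ containing $u$ but not $v$, with $U$ and its complement both connected, such that the signs disagree across every boundary bond.

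There are at most $C_0^M$ such sets with $M$ boundary bonds, where $C_0$ depends only on the lattice. Indeed, the dual of the boundary is either one contractible cycle enclosing $u$ or $v$, or a union of at most three noncontractible cycles. In the second case $M$ is at least of order $L$, so choosing the starting points costs only a power of $M$.

Fix $U$ and reverse all signs and paths in it. The original weight is the new weight times $\exp(2\sum_{i\in U,k\notin U}I_{ik})$. At most $M\ell z^{\ell-1}$ walks of length $\ell$ lead from $U$ to its complement, so the terms $\ell\ge2$ of (2) contribute $o(1)M$ to this sum. Apart from those terms, a disagreeing bond with good ends contributes $-\beta K$, and any bond contributes at most $\beta K$.

Let $M_b$ count the bad sites among the at most $2M$ endpoints of the boundary bonds. Reversal preserves $M_b$. The probability that all boundary bonds disagree is therefore at most

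$$e^{-[2\beta K-o(1)]M}\big\langle e^{4z\beta KM_b}\big\rangle\le e^{-[2\beta K-o(1)]M}\big(1+pe^{4z\beta K}\big)^{2M}=e^{-[2\beta K-o(1)]M}.$$

Choose $x_0$ with $C_0e^{-2x_0}=1/10$. Summing over $U$ shows that $\sigma_u\ne\sigma_v$ has probability at most $1/8$ for large $\lambda$. Thus $\langle J_x^uJ_x^v\rangle\ge j^2(3/4-4p)\ge j^2/2$. ∎

## III. Quantum Otto cycle

We use the cycle of Ref. [11], with $\lambda$ and $J$ fixed, $\omega_h>\omega_c>zJ$ and $T_h>T_c$. Levels are labelled in increasing order at both frequencies.

1. At $\omega_h$, the lattice thermalizes at $T_h$ and acquires populations $P_n^h$.
2. The frequency is lowered to $\omega_c$ at fixed populations.
3. The lattice thermalizes at $T_c$ and acquires populations $P_n^c$.
4. The frequency is raised to $\omega_h$ at fixed populations.

The absorbed heats, the work output and the efficiency are [3]

$$Q_h=\sum_nE_n^h(P_n^h-P_n^c),\quad Q_c=\sum_nE_n^c(P_n^c-P_n^h),\quad W=Q_h+Q_c,\quad\eta=\frac{W}{Q_h}. \tag{18}$$

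Ordered populations have the least energy that a unitary stroke can produce [21]. Equation (18) therefore gives the largest work and engine efficiency over unitary strokes of any duration. The four modes allowed by thermodynamics [22] are as follows.

| Mode | $Q_h$ | $Q_c$ | $W$ |
|---|---|---|---|
| Engine | + | − | + |
| Refrigerator | − | + | − |
| Accelerator | + | − | − |
| Heater | − | − | − |

For a large system, following ordered levels amounts to conserving entropy. This idea is familiar for many independent copies [23], and we prove the version needed here.

Suppose that, along a sequence with $V\to\infty$, the function $\phi_V$ at $\omega_\alpha$ converges to $\phi_\alpha$ for all $\beta>0$ and $\alpha=h,c$. Let $s_\alpha(T)=\phi_\alpha-\beta\phi_\alpha'$ be the entropy per site, and put $\bar s_\alpha=s_\alpha(T_\alpha)$.

**Theorem 1.** *(a) If each $\phi_\alpha$ is differentiable at $1/T_\alpha$ and $\bar s_h\ne\bar s_c$, then no limit point of $(Q_h,Q_c)/V$ has both entries negative.*

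*(b) If each $\phi_\alpha$ is differentiable everywhere and $s_\alpha$ increases strictly from $0$ to $\infty$, with inverse $\Theta_\alpha(s)$, then*

$$\frac{Q_h}{V}\to\int_{\bar s_c}^{\bar s_h}\Theta_h\,ds,\qquad\frac{Q_c}{V}\to-\int_{\bar s_c}^{\bar s_h}\Theta_c\,ds. \tag{19}$$

*Proof.* Regard $n$ as a random variable with Gibbs distribution $P_n$. If $\phi$ is differentiable at $\beta$, the Chernoff bound shows that $(E_n-E_\chi)/V$ concentrates at $e=-\phi'(\beta)$. So $-V^{-1}\ln P_n$ concentrates at the entropy $s$.

The variable $V^{-1}\ln n$ also concentrates at $s$. For the upper bound, use $n\le1/P_n$. For the lower bound, note that levels with $n\le e^{V(s-2\zeta)}$ and $P_n\le e^{-V(s-\zeta)}$ have total probability at most $e^{-V\zeta}$.

Hölder's inequality gives

$$\sum_nP_nn^{2/V}\le\sum_nP_n^{1-2/V}\le\Big(\sum_nP_n^{1/2}\Big)^{4/V}=e^{4\phi_V(\beta/2)-2\phi_V(\beta)} .$$

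By (6), both energy densities are therefore uniformly integrable under both distributions.

(a) Suppose $\bar s_h>\bar s_c$. An index drawn from $P^h$ exceeds an independent one drawn from $P^c$ with probability tending to one. Since $E_n^h$ is nondecreasing, $\liminf Q_h/V\ge0$. If $\bar s_h<\bar s_c$, the same argument gives $\liminf Q_c/V\ge0$.

(b) Let $e_\alpha(s)$ be the energy density at entropy $s$, so that $de_\alpha/ds=\Theta_\alpha$. Consider any level with $V^{-1}\ln n\to s>0$. It lies between typical levels at temperatures slightly below and slightly above $\Theta_\alpha(s)$, so its energy density tends to $e_\alpha(s)$. Substitution in (18) gives (19). ∎

Part (a) excludes an extensive heater for any $N$, $\lambda$ and $J$, unless a bath sits at a first-order transition or $\bar s_h=\bar s_c$. Part (b) applies to all the limits in Lemmas 1 and 2. There the cycle is a refrigerator if $\bar s_h<\bar s_c$. If $\bar s_h>\bar s_c$, then

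$$\frac{W}{Q_h}=1-\frac{\int_{\bar s_c}^{\bar s_h}\Theta_c\,ds}{\int_{\bar s_c}^{\bar s_h}\Theta_h\,ds}<\eta_C=1-\frac{T_c}{T_h}, \tag{20}$$

and the Carnot value $\eta_C$ is approached as $\bar s_h-\bar s_c\to0$.

We will repeatedly use a comparison rule. For any two energy scales $y_h$ and $y_c$,

$$s_c(\vartheta y_c)>s_h(\vartheta y_h)\ \text{ for all }\vartheta>0\quad\Longrightarrow\quad\Theta_c/\Theta_h<y_c/y_h . \tag{21}$$

The rule also holds with both inequalities reversed.

## IV. Results and Discussions

All statements below refer to the limits of Sec. II. Since these are joint limits, each strict inequality also holds at all sufficiently large finite values of the diverging parameters. Besides $\eta_O$, a second reference efficiency appears:

$$\eta_J=1-\frac{\omega_c-zJ}{\omega_h-zJ}>\eta_O .$$

The entropy of an oscillator with frequency-to-temperature ratio $x$ is $s_0(x)=x/(e^x-1)-\ln(1-e^{-x})$. It is strictly decreasing and strictly convex, because $s_0'(x)=-x/[4\sinh^2(x/2)]$.

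### A. Efficiency in the two phases

In the limit of Lemma 1, $s(T)=\int\rho(d\gamma)\sum_\pm s_0(d_\pm/T)$. Let $\lambda_1=\sqrt{\omega_c\epsilon_c}/2$ and $\lambda_2=\sqrt{\omega_h\epsilon_h}/2$. Both steady states are normal for $\lambda<\lambda_1$, and both are superradiant for $\lambda>\lambda_2$.

**Theorem 2.** *Let $N,V\to\infty$, with any $T_h>T_c>0$.*

*(a) For $0<\lambda<\lambda_1$, the cycle is an engine whenever $\bar s_h>\bar s_c$, and then $\eta>\eta_O$.*

*(b) For $\lambda>\lambda_2$, every engine has $\eta<\eta_J$. Moreover, the cycle is an accelerator whenever $T_c>T_1$, where*

$$T_1^2=\frac{\omega_c^2+zJ^2+\Omega_c^2}{24\,\mathcal D},\qquad\mathcal D=\int\rho(d\gamma)\ln\frac{(d_-d_+)_c}{(d_-d_+)_h}>0. \tag{22}$$

*Proof.* (a) Divide (7) by $\omega$ and set $t=1/\omega$. The resulting quadratic form,

$$(1-tJ\gamma)c^\dagger c+b^\dagger b+t\lambda(c+c^\dagger)(b+b^\dagger),$$

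is affine in $t$ and positive definite for $0\le t\le1/\omega_c$. Its frequencies $x_\pm=d_\pm/\omega$ are the symplectic eigenvalues of its matrix.

We use the following theorem [24]. For a real positive definite matrix $\mathsf M$, the sum of the $k$ smallest symplectic eigenvalues is the minimum of $\frac12{\rm tr}\,X^T\mathsf MX$ over real $X$ with $2k$ columns satisfying $X^T\mathbb JX=\mathbb J$. Here $\mathbb J$ is the standard symplectic form of the appropriate size. As minima of affine functions, $x_-$ and $x_-+x_+$ are therefore concave in $t$.

Fix $\vartheta>0$, and regard $s_0(x_-/\vartheta)+s_0(x_+/\vartheta)$ as a function of $x_-$ and $x_-+x_+$. On the convex region $0<x_-\le x_+$, it is convex and nonincreasing in each of these two variables. It follows that the entropy $S(t)$ at $T=\vartheta\omega$ is convex in $t$.

Equation (8) gives

$$(d_-+d_+)^2=\epsilon_\gamma^2+\omega^2+2\sqrt{\epsilon_\gamma\omega(\epsilon_\gamma\omega-4\lambda^2)}<(\epsilon_\gamma+\omega)^2 .$$

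Since $\rho$ has mean zero, the average of $x_-+x_+$ is below $2$ for $t>0$. Jensen's inequality then gives $S(t)>2s_0(1/\vartheta)=S(0)$. A convex function with this property is strictly increasing. By (21), $\Theta_c/\Theta_h<\omega_c/\omega_h$, and (20) completes the proof.

(b) Now $\Omega=4\lambda^2/\epsilon$. Put $q=\epsilon_\gamma/\epsilon=1+J(z-\gamma)/\epsilon$ and $y=d^2/\epsilon^2$. For the lower and upper roots respectively, Eq. (8) reads

$$\Big(q-\frac yq\Big)(\Omega^2-\epsilon^2y)=\omega^2,\qquad\Big(\frac yq-q\Big)\Big(y-\frac{\Omega^2}{\epsilon^2}\Big)=\frac{\omega^2}{\epsilon^2},$$

with all factors positive. As $\omega$ increases, $\epsilon$ increases, $\Omega$ and $\omega/\epsilon$ decrease, and $q$ does not increase.

In the first equation, the left side decreases with both $\omega$ and $y$, while the right side increases with $\omega$. In the second, the left side increases with both, while the right side decreases. So both $d_\pm/\epsilon$ decrease strictly with $\omega$. The reversed rule (21) gives $\Theta_c/\Theta_h>\epsilon_c/\epsilon_h$, which proves $\eta<\eta_J$.

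Next, Eq. (8) gives

$$d_-^2d_+^2=16\lambda^4q(q-\mu^2),\qquad d_-^2+d_+^2=\epsilon_\gamma^2+\Omega^2 .$$

The product decreases strictly with $\omega$, so $\mathcal D>0$. Write $s_0(x)=1-\ln x+R(x)$. The inequalities $0\le1-x^2/\sinh^2x\le x^2/3$ give $0\le R'(x)\le x/12$, and hence $0\le R(x)\le x^2/24$. Therefore

$$s_h(T)-s_c(T)\ge\mathcal D\,(1-T_1^2/T^2)>0\qquad\text{for }T>T_1 .$$

If $T_c>T_1$, then $\bar s_h>\bar s_c$ and $\Theta_h<\Theta_c$ throughout the integrals in (19). Thus $Q_h>0$ and $W<0$. ∎

Part (a) proves for the lattice, at all temperatures, the advantage of the normal phase seen numerically in Refs. [10,11]. Part (b) shows that this advantage does not come from the two phases being equal.

### B. Sequence of working modes

Let $\delta_\alpha$ be the value of $d_-$ at $\gamma=z$ and $\omega=\omega_\alpha$, and put $r(\lambda)=\delta_c/\delta_h$.

**Theorem 3.** *Let $N,V\to\infty$, and then $T_h\to0$ at a fixed ratio $T_c/T_h<\epsilon_c/\epsilon_h$. There are unique couplings*

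$$0<\lambda_{ER}<\lambda_1<\lambda_{RE}<\lambda_{EA}<\lambda_2<\lambda_{AE}$$

*such that, for $\lambda\ne\lambda_1,\lambda_2$, the working mode is as follows.*

| Coupling | Mode |
|---|---|
| $0<\lambda<\lambda_{ER}$ | Engine |
| $\lambda_{ER}<\lambda<\lambda_{RE}$ | Refrigerator |
| $\lambda_{RE}<\lambda<\lambda_{EA}$ | Engine |
| $\lambda_{EA}<\lambda<\lambda_{AE}$ | Accelerator |
| $\lambda>\lambda_{AE}$ | Engine |

*In each engine window, $\eta\to1-r(\lambda)$. The thresholds solve $r=T_c/T_h$ for $\lambda_{ER}$ and $\lambda_{RE}$, and $r=1$ for $\lambda_{EA}$ and $\lambda_{AE}$.*

*Proof.* By (8), $d_-$ increases with $\epsilon_\gamma$. So $\delta_\alpha$ is the bottom of the spectrum, and $T\ln s_\alpha(T)\to-\delta_\alpha$ as $T\to0$. Hence $\Theta_c/\Theta_h\to r$ as $s\to0$.

By Theorem 1, the cycle is a refrigerator for $r<T_c/T_h$ and an accelerator for $r>1$. In between, it is an engine with $\eta\to1-r$. It remains to follow the continuous function $r$.

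*Case $\lambda<\lambda_1$.* With $y=\delta^2/\epsilon^2<1$, Eq. (8) becomes

$$(1-y)(\omega\epsilon-y\epsilon^3/\omega)=4\lambda^2 .$$

With $x=\epsilon/\omega$, the $\omega$-derivative of the second factor is

$$\omega[1+x-yx^2(3-x)]>\omega(1-x)(1+2x-x^2)>0 .$$

So $\delta/\epsilon$ increases with $\omega$, and then so does $\delta/\omega$. Equation (8) also gives

$$-\frac{\partial\ln\delta}{\partial\ln\lambda}=\Big[\frac{\delta^2}{\epsilon^2-\delta^2}+\frac{\delta^2}{\omega^2-\delta^2}\Big]^{-1},$$

which is therefore larger at $\omega_c$. Thus $r$ decreases strictly from $\epsilon_c/\epsilon_h$ to $0$.

*Case $\lambda_1<\lambda<\lambda_2$.* In the superradiant phase, (8) becomes

$$16\lambda^4=F_\alpha(\delta_\alpha^2),\qquad F_\alpha(Y)=\epsilon_\alpha^2Y+\frac{\epsilon_\alpha^4\omega_\alpha^2}{\epsilon_\alpha^2-Y}. \tag{23}$$

So $\delta_\alpha$ increases with $\lambda$, from $0$ at the critical coupling to $\epsilon_\alpha$ at infinity. In this interval $\delta_c$ rises from zero and $\delta_h$ falls to zero. Thus $r$ increases strictly from $0$ to $\infty$.

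*Case $\lambda>\lambda_2$.* Here $r>\epsilon_c/\epsilon_h$, by the proof of Theorem 2(b). Also, $r>1$ exactly when $F_h>F_c$ at $Y=\delta_c^2$. The function

$$(\epsilon_c^2-Y)(F_h-F_c)=(\epsilon_h^2-\epsilon_c^2)\,Y(\epsilon_c^2-Y)+\epsilon_h^4\omega_h^2\,\frac{\epsilon_c^2-Y}{\epsilon_h^2-Y}-\epsilon_c^4\omega_c^2$$

is concave on $[0,\epsilon_c^2]$, positive at $0$ and negative at $\epsilon_c^2$. It therefore has exactly one zero $Y_*$. Hence $r$ crosses $1$ exactly once, at $16\lambda_{AE}^4=F_h(Y_*)>16\lambda_2^4$. ∎

In the middle engine window, the cold steady state is superradiant and the hot one is normal. The efficiency there takes every value between $0$ and $\eta_C$, so a difference of phases does not limit it. As $\lambda\to\infty$, $r\to\epsilon_c/\epsilon_h$, which shows that the bound $\eta_J$ in Theorem 2(b) is sharp.

### C. Strong coupling at finite atom number

**Theorem 4.** *Fix any $N\ge1$, $J>0$ and $T_h>T_c>0$, and let $\lambda,V\to\infty$. The limiting cycle is never an accelerator. It is an engine whenever $T_c/T_h\le\epsilon_c/\epsilon_h$, and every engine satisfies $\eta_O<\eta<\eta_J$.*

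*Proof.* By Lemma 2(a), $s(T)=\int\rho(d\gamma)\,s_0(\epsilon_\gamma/T)$. At $T=\vartheta\omega$, this is strictly convex in $t=1/\omega$, with zero derivative at $t=0$. It therefore increases with $t$. At $T=\vartheta\epsilon$, it increases with $\omega$, because $\epsilon_\gamma/\epsilon$ decreases for $\gamma<z$. Rule (21) gives

$$\epsilon_c/\epsilon_h<\Theta_c/\Theta_h<\omega_c/\omega_h. \tag{24}$$

If $T_c/T_h\le\epsilon_c/\epsilon_h$, then $\Theta_c(\bar s_h)>T_c$, so $\bar s_h>\bar s_c$. All the claims now follow from (20). ∎

Hopping thus raises the strong-coupling efficiency strictly above the single-cavity value $\eta_O$ found in Ref. [10].

### D. Test of the synergistic mechanism

In the limit of Lemma 2(b), the entropy is

$$s_\alpha(T)=s_0(\omega_\alpha/T)+s_I(K_\alpha/T),\qquad K_\alpha=2N\lambda^2J/\omega_\alpha^2. \tag{25}$$

Raising $\omega$ stiffens the photons but weakens the Ising coupling, so the two terms contribute to the work with opposite signs. Lemma 3 certifies the phases through the numbers $x_\alpha=K_\alpha/T_\alpha$. For large $\lambda$, a steady state is normal if $x_\alpha<1/(2z)$ and superradiant if $x_\alpha>x_0$.

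**Theorem 5.** *Fix any $N\ge1$ and take the limit of Lemma 2(b). Fix $x_h,x_c>0$ with $x_c/x_h>(\omega_h/\omega_c)^3$, which is equivalent to $T_c/T_h<\omega_c/\omega_h$. Vary $T_h$, scaling $T_c$ and $\kappa$ in proportion.*

*(a) Every engine has $\eta<\eta_O$.*

*(b) For small $T_h$, the cycle is an accelerator, and $W/Q_h\to1-\omega_h^2/\omega_c^2$ as $T_h\to0$.*

*(c) If $\omega_h\ge2\omega_c$, the cycle is an engine for large $T_h$.*

*Consequently, for $\omega_h\ge2\omega_c$ and every $N$, each of the following occurs both in an engine and in an accelerator, at finite $\lambda$ and $J$ and for all large $V$: two normal steady states, two superradiant steady states, and a normal hot state with a superradiant cold state.*

*Proof.* Both terms of (25) are larger in the hot steady state, so $\bar s_h>\bar s_c$.

(a) At $T=\vartheta\omega$, the first term of (25) does not depend on $\omega$. The second is $s_I(\kappa/\vartheta\omega^3)$, which increases with $\omega$. Apply the reversed rule (21).

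(b) As $T_h\to0$, we have $s_\alpha(K_\alpha/x)\to s_I(x)$ for each $x>0$. So $\Theta_\alpha(s)/K_\alpha\to1/s_I^{-1}(s)$, uniformly on compact subsets of $(0,\ln2)$. The integration range tends to $[s_I(x_c),s_I(x_h)]$, and on it $\Theta_c/\Theta_h\to K_c/K_h=\omega_h^2/\omega_c^2$. Now use (20).

(c) For $T_c\le T\le T_h$,

$$s_c(T)-s_h(T)\ge s_0(\omega_c/T)-s_0(\omega_h/T)-s_I(x_h).$$

As $T_h\to\infty$, the right side tends uniformly to $\ln(\omega_h/\omega_c)-s_I(x_h)$. This is positive because $s_I(x_h)<\ln2$. For $s\in[\bar s_c,\bar s_h]$, it follows that $\Theta_h(s)\in(T_c,T_h]$, and then that $\Theta_c(s)<\Theta_h(s)$. Hence $W>0$.

For the last statement, choose $x_h$ and $x_c$ both below $1/(2z)$, both above $x_0$, or with $x_h<1/(2z)$ and $x_c>x_0$. Each choice is compatible with the required ratio. Choose $T_h$ by (b) or (c), and then take $\lambda$ large enough for Lemmas 2 and 3. ∎

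The theorem includes the values $z=3$, $N=4$ or $8$, and $\omega_h=2\omega_c$ used in Ref. [11]. It also shows that Theorem 2(a) cannot be extended to the whole normal phase at finite $N$.

The engine is re-entrant for every $N$. Fix temperatures as in Theorem 5(b), and then fix a sufficiently small $J$. At $\lambda=0$ the cycle is an engine, since the proof of (24) still applies after adding free spins of spacing $\omega$. At $\lambda^2=\kappa/(2NJ)$ it is an accelerator. At larger $\lambda$ it is again an engine, by Theorem 4.

For $N=8$, $J=0.01$ and $\lambda=\omega=1$, one has $K=0.16$, comparable to the lower temperatures used in Ref. [11]. This suggests that the same competition contributes to the accelerator seen there. Our asymptotic results do not prove this at that particular parameter point.

## V. Summary

We have determined the working modes of the DH Otto cycle on the full lattice, for many atoms per cavity and for strong coupling at any atom number. In these regimes there is no heater. Whether the cycle delivers work is decided by how the temperature changes with frequency at fixed entropy.

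For many atoms, a convexity property of the polariton entropy gives $\eta>\eta_O$ throughout the normal phase. The superradiant phase obeys the sharp bound $\eta<\eta_J$ and gives no engine at high temperature. At low temperature, the ratio of the two polariton gaps fixes all five working windows.

For every finite atom number, the lattice has both a normal and a superradiant phase at positive temperature, but the phases of the two steady states do not determine the mode. At strong coupling, the accelerator comes from an Ising interaction between cavities that weakens as the frequency rises. Once this interaction freezes the atoms, the photons restore the engine.

These results assume complete thermalization and do not address power. The critical couplings, the exact finite-$N$ phase boundary, and the cycle at small $N$ and intermediate coupling remain open.
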